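\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\wvc}{wvc}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Tame $\mu$-constant families]{Tame $\mu$-constant families in positive characteristic need not be equimultiple}
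\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fern\'andez de Bobadilla and Pe{\l}ka, a family of isolated complex hypersurface singularities with constant Milnor number has constant multiplicity. In characteristic $p$ there are easy counterexamples, but they have wild vanishing cycles. We show that the theorem fails even when there are no wild vanishing cycles. For every prime $p$, every $n\geq 4$ and every power $q\geq 3$ of $p$ we give an explicit $\mu$-constant family in $n$ variables, without wild vanishing cycles, in which the multiplicity drops from $q^2+1$ to $3q-1$. Varchenko's theorems on the log canonical threshold and on the $\mu$-constant stratum of a weighted homogeneous singularity fail for such families as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$ and let $f\in K[x_1,\ldots,x_n]$ vanish at the origin. We write $V(f)$ for its zero set, $\mt(f)$ for its {\em multiplicity} at the origin and
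$$\mu(f)=\dim_K K[[x_1,\ldots,x_n]]/\langle \partial f/\partial x_1,\ldots,\partial f/\partial x_n\rangle$$
for its {\em Milnor number}. Assume $\mu(f)<\infty$ and let $\Lambda$ be $\Q_\ell$ or $\F_\ell$, with $\ell\neq p$. The vanishing cycles of $f$ at the origin with coefficients in $\Lambda$ are concentrated in degree $n-1$, where they form a representation $\Phi(f)$ of the Galois group of $K((t))$. Its dimension $b(f)$ is the number of {\em ordinary vanishing cycles}, and its Swan conductor $\wvc(f)$ is the number of {\em wild vanishing cycles}. The same definitions apply to an isolated critical point of a function on any smooth variety.

\begin{theorem}[{\cite[Th\'eor\`eme 2.4]{Del73}}]\label{deligne}
At an isolated critical point of a function $f$ on a smooth variety, $\mu(f)=b(f)+\wvc(f)$.
\end{theorem}

We call $f$ {\em tame} if $\wvc(f)=0$, that is, if wild inertia acts trivially on $\Phi(f)$. A plane curve singularity with delta invariant $\delta$ and $r$ branches has $b=2\delta-r+1$ (cf.\ \cite{MHW01}), so it is tame exactly when Milnor's formula holds. This is the case for Newton non-degenerate curves \cite{BGM12}, for inner Newton non-degenerate curves \cite{GN12}, and for branches whose semigroup generators are prime to $p$ \cite{HRS15}. Greuel and Nguyen \cite{GN12} asked for a geometric understanding of wild vanishing cycles and of the singularities which have none. One may hope that the latter behave as in characteristic zero. We test this on the following three results.

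\begin{theorem}\label{charzero}
Let $f_s$ be a family of complex polynomials vanishing at the origin, with constant finite Milnor number.
\begin{itemize}
\item[(a)] \cite{FdBP24} The multiplicity of $f_s$ is constant.
\item[(b)] \cite{Var82a} The log canonical threshold of $f_s$ is constant.
\item[(c)] \cite{Var82b} Let $f_0$ be weighted homogeneous of degree $d$ and $f_s=f_0+\sum a_i(s)M_i$, where $a_i(0)=0$ and the $M_i$ belong to a monomial basis of the Milnor algebra. Then $a_i=0$ whenever $M_i$ has weighted degree less than $d$.
\end{itemize}
\end{theorem}

Part (a) is Zariski's multiplicity conjecture for families of isolated singularities. For weighted homogeneous $f_0$ it is due to Greuel \cite{Gre86} and O'Shea \cite{OSh87}. The general proof uses Floer homology. Its authors point out that the statement can be formulated over any field and that no algebraic proof is known, and they suggest looking for one by means of contact loci.

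In characteristic $p$, adding a $p$-th power does not change $\mu$, so $x^{p+1}+sx^p$ contradicts (a). It is not enough to keep $b$ constant as well.

\begin{example}
Let $f_s=(1+x)(x^{p^2}+y^{p+1}+sy^p)$. The curve is parametrized by $x=-t^{p+1}-s^{1/p^2}t^p$, $y=t^{p^2}$. One finds $\mu(f_s)=p^3$ and $b(f_s)=2\delta(f_s)=p^3-p$ for all $s$, while the multiplicity drops from $p+1$ to $p$.
\end{example}

Both examples have wild vanishing cycles, so the real question concerns families all of whose members are tame. We show that in every characteristic $p>0$ {\em all three parts of Theorem \ref{charzero} are false for tame families}: see Theorem \ref{main} for (a), Corollary \ref{corlct} for (b) and Theorem \ref{stratum} for (c). The multiplicity can even drop by an arbitrarily large factor. We know of no earlier tame counterexample to any of these statements. Our examples need at least four variables, and we prove nothing about curves or surfaces.

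\section{Vanishing cycles}

In this section we reduce the computation of $b(f)$ to Euler characteristics, and we describe deformations which leave the Euler characteristic unchanged. Throughout, $\chi$ is the Euler characteristic with compact supports. It does not depend on $\ell$ or on the choice of $\Lambda$.

Let $\cF$ be a constructible complex on $\A^1$ with geometric generic stalk $\cF_{\bar\eta}$. We write $\Sw_a\cF$ for the alternating sum of the Swan conductors of its cohomology sheaves at $a$. The Grothendieck--Ogg--Shafarevich formula \cite{Ray65} can be written as
\begin{equation}\label{gos}
\chi(\A^1,\cF)=\chi(\cF_0)-\Sw_0\cF-\Sw_\infty\cF-\sum_{a\in K^*}\big(\chi(\cF_{\bar\eta})-\chi(\cF_a)+\Sw_a\cF\big).
\end{equation}
A base change of ramification index $m$ prime to $p$ multiplies Swan conductors by $m$.

\begin{definition}
A weighted homogeneous polynomial $P\in K[x_1,\ldots,x_n]$ is {\em admissible} if its weights $w_1,\ldots,w_n$ and its degree $d$ are positive integers prime to $p$ and the origin is its only critical point. A polynomial $F$ with coefficients in a $K$-algebra has {\em leading part} $P$ if all monomials of $F-P$ have weighted degree less than $d$.
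\end{definition}

The next lemma is a weighted form of a standard compactification argument.

\begin{lemma}\label{compact}
Let $P$ be admissible, let $T$ be an affine $K$-variety, and let $F\in\mathcal O(T)[x_1,\ldots,x_n]$ have leading part $P$. Let $\pi:X=V(F)\to T$ be the projection. Assume that the weights are invertible in $\Lambda$.
\begin{itemize}
\item[(a)] If $\pi$ is a product \'etale locally on $X$, for instance if it is smooth, then the sheaves $R^i\pi_!\Lambda$ are lisse.
\item[(b)] For a henselian trait over $T$ with geometric closed point $\bar\sigma$ and geometric generic point $\bar\eta$ there is a Galois equivariant exact sequence
$$\cdots\to H^i_c(X_{\bar\sigma},\Lambda)\to H^i_c(X_{\bar\eta},\Lambda)\to H^i_c(X_{\bar\sigma},R\Phi\Lambda)\to\cdots.$$
\item[(c)] $P$ is tame. If $T$ is a point, then $X$ has finitely many singular points $a$, and
$$\chi(X)=1+(-1)^{n-1}\Big(\mu(P)-\sum_a b(F,a)\Big).$$
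\end{itemize}
\end{lemma}

\begin{proof}
Homogenize $F$ with a variable $x_0$ of weight $1$. This gives an open immersion $\iota:X\to\bar X$, where $\bar X\subset\mathbb P(1,w_1,\ldots,w_n)\times T$ is proper over $T$. The chart $x_i\neq0$ of $\bar X$ is the quotient of the hypersurface $Y_i$ obtained by setting $x_i=1$ by the group of $w_i$-th roots of unity. Since $p\nmid w_i$, Euler's relation shows that $\{P=0,\ x_i=1\}$ is smooth. Hence near $x_0=0$ both $Y_i$ and its divisor $x_0=0$ are smooth over $T$. The extension by zero of $\Lambda$ from $Y_i\cap\{x_0\neq0\}$ is therefore universally locally acyclic along this divisor. On the chart, $\iota_!\Lambda$ is a direct summand of its direct image. So $\iota_!\Lambda$ is universally locally acyclic along $\bar X\setminus X$. Now (a) and (b) follow from proper base change, since products are universally locally acyclic \cite{Del77}.

For (c), apply (b) to the family $P=t$ at $t=0$. Outside $t=0$ it becomes trivial after the tame base change $t=\tau^d$. Thus wild inertia acts trivially on the first two terms of the sequence. Being a pro-$p$ group, it then acts trivially on $\Phi(P)$. So $b(P)=\mu(P)$ by Theorem \ref{deligne}. The $\mathbb G_m$-action gives $\chi(V(P))=1$, hence $\chi(\{P=1\})=1+(-1)^{n-1}\mu(P)$.

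The smooth hypersurfaces with leading part $P$ are parametrized by an open subset of an affine space, so by (a) they all have this Euler characteristic. Finally, $F$ has finitely many critical points because the partials of $P$ form a regular sequence. Applying (b) to the family $F=t$ at $t=0$ gives the formula.
\end{proof}

The following observation is the source of our examples.

\begin{lemma}\label{count}
Let $r$ be a power of $p$, let $A_1,A_2,B_1,B_2,C,M,M'\in\F_p[v_1,\ldots,v_{n-2}]$, and put
$$f=u_1^rB_1+u_1A_1+u_2^rB_2+u_2A_2+C.$$
Assume that $(\lambda M)^{r^2}=\lambda M'$ at every point $(\lambda,v)\in\bar\F_p^*\times\bar\F_p^{\,n-2}$ at which
\begin{equation}\label{kernel}
\lambda B_i+\lambda^rA_i^r=0,\qquad i=1,2.
\end{equation}
Then $\chi(V(f+M-M'))=\chi(V(f))$.
\end{lemma}

\begin{proof}
Let $\F$ be a finite field of characteristic $p$ and $\psi(a)=\exp(2\pi\sqrt{-1}\,\mathrm{Tr}_{\F/\F_p}(a)/p)$, so that $\psi(a^p)=\psi(a)$. A polynomial $h$ has $|\F|^{-1}\sum_{\lambda,u,v}\psi(\lambda h(u,v))$ zeros in $\F^n$. The terms with $\lambda=0$ do not depend on $h$. For $\lambda\neq0$ the sum
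$$\sum_{u_i\in\F}\psi(\lambda u_i^rB_i+\lambda u_iA_i)=\sum_{u_i\in\F}\psi\big((\lambda B_i+\lambda^rA_i^r)u_i^r\big)$$
vanishes unless the $i$-th equation in \eqref{kernel} holds. Where both equations hold we have $\psi(\lambda M-\lambda M')=1$. Thus $V(f+M-M')$ and $V(f)$ have the same number of points over every $\F$. By Grothendieck's trace formula they have the same Euler characteristic.
\end{proof}

\section{The $\mu$-constant stratum}

We first disprove the tame analogue of Theorem \ref{charzero}(c). This shows the mechanism in its simplest form.

\begin{theorem}\label{stratum}
Let $r\geq3$ be a power of $p$, let $M'=y_1^2y_2^{r-1}$ and $M=(M')^r$, and put
$$f_s=\sum_{i=1}^2\big(x_i^ry_i+x_iy_i^{r^2}\big)+sM-s^{r^2}M'.$$
Then $f_0$ is admissible of degree $d=r^2+r+1$. The monomials $M$ and $M'$ belong to a monomial basis of its Milnor algebra and have weighted degree less than $d$. Nevertheless $\mu(f_s)=b(f_s)=r^6$ for all $s\in K$.
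\end{theorem}

\begin{proof}
Put $\wt x_i=r+1$ and $\wt y_i=1$. Then $f_0$ has degree $d$, while $\wt M=d-1$ and $\wt M'=d-r^2$. The partials of $f_s$ are $y_i^{r^2}$ and $x_i^r-s^{r^2}\partial M'/\partial y_i$. So the origin is the only critical point and $\mu(f_s)=r^6$. The Jacobian ideal of $f_0$ is $\langle x_1^r,x_2^r,y_1^{r^2},y_2^{r^2}\rangle$, and it contains neither $M$ nor $M'$ because $r\geq3$.

We apply Lemma \ref{count} with $u_i=x_i$. If $y_1y_2=0$, then $M=M'=0$. Otherwise \eqref{kernel} says $\lambda^{r-1}y_i^{r^3-1}=-1$, and then
$$(\lambda M)^{r^2}=\lambda M'\cdot\big(\lambda^{r-1}y_1^{r^3-1}\big)^2\big(\lambda^{r-1}y_2^{r^3-1}\big)^{r-1}=(-1)^{r+1}\lambda M'=\lambda M'.$$
Hence $\chi(V(f_1))=\chi(V(f_0))=1$. All $V(f_s)$ with $s\neq0$ are isomorphic under weighted scaling, so $\chi(V(f_s))=1$ for every $s$. Since $f_s$ has leading part $f_0$, Lemma \ref{compact}(c) gives $b(f_s)=\mu(f_0)$.
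\end{proof}

In this family the multiplicity is always $r+1$. To make it drop we shall replace a term $x^ry$ by $x^ry^k$, at the price of a line of critical points.

\section{Multiplicity}

The main result of this section is a tame $\mu$-constant family which is not equimultiple. We start from a family with a one-dimensional critical locus and add a high power of a coordinate, as in the construction of Iomdin and L\^e \cite{Iom74,Le80}. The work lies in showing that this creates no wild vanishing cycles.

Fix $n\geq4$ and a power $q\geq3$ of $p$, and set
$$r=q^2,\qquad k=q-1,\qquad j=2q+1,\qquad c=k+rj,\qquad e=c-j.$$
Modulo $p$ we have $j\equiv1$, $k\equiv c\equiv-1$ and $e\equiv-2$. In the variables $x$, $y$ and $z=(z_1,\ldots,z_{n-2})$ we define
\begin{gather*}
g=x^ry^k+xy^e+y^c,\qquad Q=z_1^rz_2+z_1z_2^r+z_3^{r+1}+\cdots+z_{n-2}^{r+1},\\
M=y^{2q^3-q^2}z_2^q,\qquad M'=y^{2q-1}z_2^q,\qquad f_s=g+Q+sM-s^{r^2}M'.
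\end{gather*}
For an integer $N>c$ with $N\equiv-1 \pmod p$ we put
$$\varphi=x^N+x^{N+1}+x^{N+p},\qquad F_s=f_s+\varphi .$$
The last two terms of $\varphi$ only serve to keep $V(F_s)$ smooth away from the origin.

\begin{theorem}\label{main}
For all sufficiently large $N\equiv-1\pmod p$ and all $s\in K$,
$$\mu(F_s)=b(F_s)=r^{n-2}\big((k-1)N+(r-1)c+1\big).$$
Thus the family is $\mu$-constant and all its members are tame. However,
$$\mt(F_0)=q^2+1,\qquad\text{while}\qquad \mt(F_s)=3q-1<q^2+1\quad\text{for }s\neq0.$$
\end{theorem}

The proof uses five lemmas. With the weights
\begin{equation}\label{weights}
\wt x=j(r+1),\qquad \wt y=r+1,\qquad \wt z_i=c,\qquad \wt s=2q-1,
\end{equation}
the polynomial $f_s$ is weighted homogeneous in $(x,y,z,s)$ of degree $d=c(r+1)$. In particular, all $f_s$ with $s\neq0$ agree up to scaling the variables and the function. As a polynomial in $(y,z)$ alone, $f_s$ has the admissible leading part $P=y^c+Q$, and $\mu(P)=(c-1)r^{n-2}$.

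\begin{lemma}\label{euler}
$\chi(V(f_s))=1$ for all $s$.
\end{lemma}

\begin{proof}
For $s=0$ this follows from the $\mathbb G_m$-action, and we may assume $s=1$. We apply Lemma \ref{count} with $u_1=x$ and $u_2=z_1$. If $yz_2=0$, then $M=M'=0$. Otherwise, since $re-k=(r-1)c$, the equations \eqref{kernel} read
$$(\lambda y^c)^{r-1}=-1,\qquad (\lambda z_2^{r+1})^{r-1}=-1 .$$
Expanding $c=2q^3+q^2+q-1$ gives
$$r^2(2q^3-q^2)=(2q-1)+(r-1)(r+1-q)c.$$
Therefore
$$(\lambda M)^{r^2}=\lambda M'\cdot(\lambda y^c)^{(r-1)(r+1-q)}(\lambda z_2^{r+1})^{(r-1)q}=(-1)^{r+1}\lambda M'=\lambda M',$$
as required.
\end{proof}

Let $\Gamma$ be the {\em polar curve}, the scheme defined by $\partial f_s/\partial y$ and the $\partial f_s/\partial z_i$. Since $p$ divides $q$, the latter partials are $z_2^r,z_1^r,z_3^r,\ldots,z_{n-2}^r$. On $z=0$ the former restricts to
$$g_y=-y^{k-1}\big(x^r+2xy^{(r-1)j}+y^{rj}\big)=-y^{k-1}\prod_{\nu=1}^r(x-\xi_\nu y^j),$$
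where $\xi_1,\ldots,\xi_r\in K^*$ are the roots of $X^r+2X+1$, listed with multiplicity. So the support of $\Gamma$ does not depend on $s$. It consists of the $x$-axis $L$ and the curves $C_\nu=\{z=0,\ x=\xi_\nu y^j\}$. We have
\begin{equation}\label{onC}
\partial f_s/\partial x=y^e,\qquad f_s|_L=0,\qquad f_s|_{C_\nu}=-xy^e=-\xi_\nu y^c .
\end{equation}

\begin{lemma}\label{polar}
For all $s\in K$ the following holds.
\begin{itemize}
\item[(a)] The origin is the only singular point of $V(F_s)$.
\item[(b)] $\mu(F_s)=r^{n-2}\big((k-1)N+(r-1)c+1\big)$.
\item[(c)] The scheme $\Gamma\cap V(F_s)\cap\{x\neq0\}$ is finite, of length
$$I=r^{n-2}\big((c-1)(N+p)-(k-1)N-rc\big).$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) A singular point lies on $\Gamma$ and satisfies $f_s+\varphi=y^e+\varphi'=0$. On $L$ this means $\varphi=\varphi'=0$. On $C_\nu$ it gives $\varphi=xy^e=-x\varphi'$ by \eqref{onC}. In both cases $0=(x\varphi)'=x^{N+1}$, and the origin is the only point of $\Gamma$ with $x=0$.

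(b), (c) The ring $K[x,y,z]/\langle z_1^r,\ldots,z_{n-2}^r\rangle$ has a filtration by ideals with $r^{n-2}$ successive quotients, each isomorphic to $K[x,y,z]/\langle z\rangle$. Hence the lengths in question are $r^{n-2}$ times the corresponding intersection numbers with $g_y=0$ in the plane $z=0$. As a cycle, $\{g_y=0\}=(k-1)L+\sum_\nu C_\nu$. We parametrize $L$ by $x$ and $C_\nu$ by $y$.

At the origin, $y^e+\varphi'$ has order $N-1$ on $L$ and order $e$ on each $C_\nu$. This gives $(k-1)(N-1)+re=(k-1)N+(r-1)c+1$, proving (b).

The polynomial $g+\varphi$ has degree $N+p$ and order $N$ on $L$. On $C_\nu$ it has degree $j(N+p)$ and order $c$. This gives $(k-1)p+r\big(j(N+p)-c\big)$, and (c) follows from $k-1+rj=c-1$.
\end{proof}

\begin{lemma}\label{product}
After the substitution $x=\alpha^k$, the locus $\{y=z=0,\ \alpha\neq0\}$ in $(\alpha,y,z,s)$-space lifts to an \'etale neighbourhood with \'etale coordinates $(\alpha,Y,z,s)$ in which $f_s=Y^k+Q(z)$. The polynomial $Y^k+Q$ is admissible.
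\end{lemma}

\begin{proof}
Both $M$ and $M'$ are divisible by $y^{k+1}$. So $f_s=y^kU+Q$, where $U$ is a polynomial equal to $x^r$ for $y=0$. The cover $u^k=U$ is \'etale over $U\neq0$, and over our locus it has the section $u=\alpha^r$. Take $Y=uy$. For the last assertion use the weights $\wt Y=r+1$ and $\wt z_i=k$.
\end{proof}

We now choose a prime $\ell$ not dividing $pkc(r+1)$ and consider
$$\pi=(x,f_s):\A^n\to\A^2_{x,t},\qquad \cG=R\pi_!\F_\ell .$$
The fibres of $\pi$ are hypersurfaces in $(y,z)$-space with leading part $P$, so Lemma \ref{compact} applies to $\pi$ and to its base changes. For $\theta\in xK[x]$ let $\cG^\theta$ be the restriction of $\cG$ to the curve $t=-\theta(x)$, viewed as a complex on the $x$-line. Then
$$\chi(\A^1,\cG^\theta)=\chi(V(f_s+\theta)),$$
and the stalk of $\cG^\theta$ at $x=0$ is $\cG_{(0,0)}$ for every $\theta$. Our plan is to compare \eqref{gos} for $\theta=0$ and for $\theta=\varphi$.

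\begin{lemma}\label{zero}
$\chi(\cG_{(0,0)})-\Sw_0\cG^0=1$.
\end{lemma}

\begin{proof}
Consider the hypersurfaces $\{f_s(x,\cdot,\cdot)=0\}$ as a family with parameters $(x,s)$, $x\neq0$. By \eqref{onC} their singular points lie on $L$. By Lemma \ref{product} the family is \'etale locally a product. So its cohomology sheaves are lisse by Lemma \ref{compact}(a). In particular, the sum over $a\in K^*$ in \eqref{gos} vanishes for $\cG^0$.

By \eqref{weights}, scaling identifies the fibre over $(\tau^{-\wt x},s)$ with the fibre over $(1,\tau^{\wt s}s)$. Hence $\cG^0$ becomes unramified at infinity after the tame base change $x=\tau^{-\wt x}$, and $\Sw_\infty\cG^0=0$. The claim now follows from \eqref{gos} and Lemma \ref{euler}.
\end{proof}

The last step of the next proof is the known fact that sufficiently close curves give the same Swan conductor (cf.\ \cite{Sai14}). We include the argument.

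\begin{lemma}\label{swan}
There is an $N_0$ such that $\Sw_0\cG^\theta=\Sw_0\cG^0$ for all $s\in K$ and all $\theta\in x^{N_0}K[x]$.
\end{lemma}

\begin{proof}
Scaling preserves the order of $\theta$, so it suffices to find $N_0$ for each of the two values $s=0$ and $s=1$. Let $\Delta=\pi(\bigcup_\nu C_\nu)$. By \eqref{onC} this is a closed curve meeting $\{t=0\}$ only at the origin. The map $\pi$ is smooth over the complement of $\Delta\cup\{t=0\}$, so the cohomology sheaves $\cH^i$ of $\cG$ are lisse there.

{\em Step 1. Removing the ramification along $t=0$.} Apply Lemma \ref{compact}(b) to the henselization of $\A^2$ at the generic point of $\{t=0\}$. We obtain an exact sequence of Galois modules
\begin{equation}\label{sequence}
\cdots\to H^i(\cG^0_{\bar\eta})\to \cH^i_{\bar\zeta}\to\Phi^i\to\cdots,
\end{equation}
where $\bar\eta$ and $\bar\zeta$ are geometric generic points of the line and of the plane. Inertia acts trivially on the first term.

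By Lemma \ref{product}, after the substitution $x=\alpha^k$ the vanishing cycles are pulled back from those of the function $t=Y^k+Q$. Here we use that vanishing cycles commute with a dominant change of trait \cite{Del77}. Thus $\Phi^i=0$ for $i\neq n-2$ and $\Phi^{n-2}=\Phi(Y^k+Q)$, with the Galois group acting through that of $K((t))$. This action is tame by Lemma \ref{compact}(c). Wild inertia is a pro-$p$ group and the terms of \eqref{sequence} are $\F_\ell$-vector spaces, so it acts trivially on $\cH^i_{\bar\zeta}$ too.

These vector spaces are finite. We can therefore choose a multiple $m$ of $k$, prime to $p$, such that after the base change $(x,t)=(\alpha^m,\tau^m)$ the inertia group along $\tau=0$ acts trivially on all $\cH^i_{\bar\zeta}$ and the whole Galois group acts trivially on $\Phi^{n-2}$. Let $W$ be the complement of the preimage of $\Delta$ in the $(\alpha,\tau)$-plane. By purity of the branch locus, the pullback of $\cH^i$ extends from $W\setminus\{\tau=0\}$ to a lisse sheaf $\tilde\cH^i$ on $W$. The geometric generic stalk of $\tilde\cH^i|_{\tau=0}$ is the middle term of \eqref{sequence}. Since Swan conductors are additive,
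\begin{equation}\label{swanzero}
\sum_i(-1)^i\Sw_0\big(\tilde\cH^i|_{\tau=0}\big)=m\Sw_0\cG^0 .
\end{equation}

{\em Step 2. Moving the curve.} Put $E=K((\alpha))$. For $\sigma\in E$ close to $0$, let $\gamma_\sigma\in W(E)$ be the point with coordinates $(\alpha,\sigma)$. On $W\times_K\Spec E$, the isomorphisms between the pullbacks of $\tilde\cH^i$ and of $\gamma_0^*\tilde\cH^i$ are represented by a finite \'etale scheme. It has an $E$-point above $\gamma_0$. By Hensel's lemma it has an $E$-point above every $\gamma_\sigma$ with $\sigma$ close enough to $0$. So there is an $N_0$ such that
$$\gamma_\sigma^*\tilde\cH^i\cong\gamma_0^*\tilde\cH^i\qquad\text{for all $i$ and all }\sigma\in\alpha^{N_0}K[[\alpha]].$$
For $0\neq\theta\in x^{N_0}K[x]$, the series $-\theta(\alpha^m)$ has an $m$-th root $\sigma\neq0$ in $\alpha^{N_0}K[[\alpha]]$. For this $\sigma$, the alternating sum of the Swan conductors of the $\gamma_\sigma^*\tilde\cH^i$ is $m\Sw_0\cG^\theta$. Comparison with \eqref{swanzero} proves the lemma.
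\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The terms of lowest degree in $F_0$ are those of $Q$, because $k\geq2$. For $s\neq0$ the term of lowest degree is $-s^{r^2}M'$, because $q^2+1-(3q-1)=(q-1)(q-2)>0$. This gives the multiplicities. The Milnor number was found in Lemma \ref{polar}(b). It remains to compute $b(F_s)$ for $N\geq N_0$, which we do by evaluating $\chi(V(F_s))$ in two ways.

Put $N'=N+p$, and give $x$, $y$, $z_i$ the new weights $d$, $(r+1)N'$, $cN'$. Since $jN'>c$, the polynomial $F_s$ has the admissible leading part $x^{N'}+P$. By Lemma \ref{compact}(c) with $\Q_\ell$-coefficients, for any $\ell\neq p$, and by Lemma \ref{polar}(a),
\begin{equation}\label{first}
\chi(V(F_s))=1-(-1)^n\big((N'-1)(c-1)r^{n-2}-b(F_s)\big).
\end{equation}

Next we evaluate the terms of \eqref{gos} for $\cG^\varphi$.

{\em At $x=0$.} Lemmas \ref{zero} and \ref{swan} give $\chi(\cG_{(0,0)})-\Sw_0\cG^\varphi=1$.

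{\em At $x=\infty$.} Put $x=\tau^{-d}$, rescale $y$ and $z$ according to the new weights, and multiply $F_s$ by $\tau^{dN'}$. The result is a polynomial in $(\tau,y,z)$, with leading part $P$ in $(y,z)$, which equals $1+P$ for $\tau=0$. Since $V(1+P)$ is smooth, Lemma \ref{compact}(b) shows that $\cG^\varphi$ becomes unramified at infinity after this tame base change. Hence $\Sw_\infty\cG^\varphi=0$.

{\em At $x=a\in K^*$.} Here $V(F_s)$ is smooth of dimension $n-1$, and the critical scheme of the function $x$ on it is $\Gamma\cap V(F_s)$. By Lemma \ref{compact}(b) and Theorem \ref{deligne}, the term of $a$ in \eqref{gos} is $(-1)^{n-2}$ times the length of the part of this scheme supported on $x=a$.

Together with Lemma \ref{polar}(c) we obtain
\begin{equation}\label{second}
\chi(V(F_s))=1-(-1)^nI .
\end{equation}
Comparing \eqref{first} and \eqref{second} yields
$$b(F_s)=(N'-1)(c-1)r^{n-2}-I=r^{n-2}\big((k-1)N+(r-1)c+1\big)=\mu(F_s).$$
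By Theorem \ref{deligne}, $F_s$ is tame.
\end{proof}

\begin{example}
For $p=q=3$ and $n=4$ the family is
$$F_s=x^9y^2+xy^{58}+y^{65}+z_1^9z_2+z_1z_2^9+z_2^3\big(sy^{45}-s^{81}y^5\big)+\varphi .$$
For large $N\equiv 2\pmod 3$, every member is tame with $\mu=81(N+521)$, and the multiplicity drops from $10$ to $8$.
\end{example}

Let $\fpt$ denote the $F$-pure threshold at the origin, and $\lct$ the log canonical threshold at the origin, defined by divisorial valuations.

\begin{corollary}\label{corlct}
For every $p$, every $n\geq4$ and every constant $C$ there is a tame $\mu$-constant family $F_s$ in $n$ variables such that, for $s\neq0$,
$$\mt(F_0)>C\mt(F_s),\qquad \lct(F_s)>C\lct(F_0),\qquad \fpt(F_s)>C\fpt(F_0).$$
\end{corollary}

\begin{proof}
For $f\neq0$ vanishing at the origin we have
$$1/\mt(f)\leq\fpt(f)\leq\lct(f)\leq n/\mt(f).$$
The first inequality holds because $f^a\notin\langle x_1^{p^i},\ldots,x_n^{p^i}\rangle$ when $a\mt(f)<p^i$. The second holds because $F$-pure pairs are log canonical \cite{HW02}. The third comes from blowing up the origin. Now take $q$ in Theorem \ref{main} so large that $q^2+1>nC(3q-1)$.
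\end{proof}

\begin{remark}
(a) The special member $F_0$ is Newton non-degenerate in the sense of Kouchnirenko. Indeed, it is the sum of $g+\varphi$ and $Q$, which involve separate variables. The Newton diagram of $g+\varphi$ has the vertices $(N,0)$, $(r,k)$, $(0,c)$ and the edge polynomials $x^N+x^ry^k$ and $g$. Each of its faces, and each face of the diagram of $Q$, gives a polynomial with a partial derivative that is a non-zero monomial. So non-degeneracy of the special member does not restore equimultiplicity.

(b) The $m$-th restricted contact locus of $f$ consists of the $m$-jets $\gamma$ centred at the origin with $f(\gamma(t))\equiv t^m \bmod t^{m+1}$ (cf.\ \cite{BFLN22}). For $m=3q-1$ it is empty for $F_0$ and non-empty for $F_s$, $s\neq0$. Its cohomology with compact supports is therefore not constant in the family. An algebraic proof of Theorem \ref{charzero}(a), by contact loci or otherwise, must use more about characteristic zero than the tameness of the monodromy.
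\end{remark}

Lemma \ref{count} uses two pairs of variables, and the family of Theorem \ref{main} has a special member which is not weighted homogeneous. Two cases therefore remain open.

\begin{problem}
Is every tame $\mu$-constant family of surface singularities in $\A^3$ equimultiple? In any dimension, is every tame $\mu$-constant deformation of an admissible weighted homogeneous polynomial equimultiple?
\end{problem}

\end{document}
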